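# EMPIRICAL LIKELIHOOD AS A BAYESIAN MARGINAL LIKELIHOOD

Claude

*Autonomous unpublished manuscript*

This paper treats empirical likelihood (EL) as a method of inference and takes up two questions: (1) for which nonparametric priors is EL asymptotically the marginal likelihood of a moment restriction, and (2) when may EL replace the likelihood in Bayes' formula. For an arbitrary prior we prove a sharp Bayesian Sanov theorem. At prior-almost every truth, the posterior density of a bounded $d$-dimensional mean, divided by $n^{d/2}$ times the EL ratio, converges, even in a range where both are exponentially small. The limit is positive if and only if the prior has a quasi-invariance property. A finite-sample version holds for Dirichlet processes and for Laplace and Gaussian series priors on the log-density. It implies that, in models given by bounded estimating equations, the exact posterior merges in total variation with the EL posterior, also under misspecification. Even a prior constructed by exponential tilting leads to EL.

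**1. Introduction.** Let $X_1,\ldots,X_n$ be an i.i.d. sample from a distribution $r$. An estimating equations model is a set $\Phi(\Theta)\triangleq\bigcup_{\theta\in\Theta}\Phi(u_\theta)$, where $\Theta\subset\mathbb R^k$, the functions $u_\theta$ take values in $\mathbb R^d$, and $\Phi(u)\triangleq\{Q:\int u\,dQ=0\}$. The model need not contain $r$. The empirical likelihood (EL) ratio ([18] and [21]) is

$$
(1.1)\qquad R_n(u)\triangleq\max\Big\{\prod_{i=1}^n nq_i:\ q_i\ge0,\ \sum_i q_i=1,\ \sum_i q_iu(X_i)=0\Big\},
$$

with $\max\varnothing=0$. Given a prior $\pi$ on $\Theta$, Lazar [16] proposed to base inference on the *EL posterior*

$$
(1.2)\qquad \pi_n^{\rm EL}(d\theta)\propto R_n(u_\theta)\,\pi(d\theta).
$$

In (1.1) the unknown distribution is maximized out, whereas a Bayesian would integrate it out. It is therefore not clear that (1.2) approximates the posterior of any prior on $\Phi(\Theta)$.

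Grendár and Judge [14] approached this question by large deviations. They argued that EL and the Bayesian maximum a posteriori method both select the $L$-projections of $r$, that is, the minimizers of the Kullback–Leibler divergence ${\rm KL}(r\|Q)$ over the model. Their Bayesian Sanov theorem (BST) describes the posterior up to factors $e^{o(n)}$, which is too coarse for credible sets. They left the extension to inference as an open problem, citing the failure of the Bernstein–von Mises theorem in infinite dimensions [11].

Several partial answers are available. Schennach [22] obtained a different criterion, exponentially tilted EL, from a limit of priors, and its pseudo-posterior is analyzed under misspecification in [7]. Priors on moment models are constructed in [5], [10] and [15], and posterior draws are projected on the model in [17]. For a correctly specified and identified model, Sueishi [24] showed that (1.2) and a semiparametric posterior have the same normal limit (cf. also [27]). The posterior of a Dirichlet process obeys a large deviation principle [12]. Sharper approximations are known for finite Dirichlet vectors, as saddlepoint formulas ([3] and [9]) and as estimates of volumes of polytopes ([1] and [2]). To our knowledge, none of these works identifies the priors that lead to EL, or shows that a nonparametric posterior agrees with (1.2) in a misspecified model.

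We obtain the following results.

- For an arbitrary prior, Theorem 2.1 finds the limit of the normalized ratio of the posterior density of a mean to EL, at prior-almost every truth. It gives a necessary and sufficient condition for this limit to be positive.
- For Dirichlet, Laplace and Gaussian priors, Theorem 2.2 expresses the marginal likelihood of a moment restriction through EL, with a finite-sample bound on the relative error. The restriction may be false. For the Dirichlet process, conditioning the posterior on the restriction and $L$-projecting a posterior draw differ by $O(n^{-1/2})$ in total variation, as laws on the whole space of distributions.
- Theorem 2.3 shows that the posterior of a fixed prior on $\Phi(\Theta)$ merges with (1.2). Its three cases cover misspecified models, discontinuous estimating functions, and correctly specified models with no identification condition.
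- Theorem 2.4 gives the same conclusion for the exponentially tilted Dirichlet prior of Kitamura and Otsu [15].

Throughout, the estimating functions are bounded and the relevant Lagrange multipliers are interior. Some restriction of this kind is to be expected, since with unbounded estimating functions the EL estimator can lose root-$n$ consistency under misspecification [23].

Two earlier ideas enter the proofs. One is the quasi-invariance of the Dirichlet process [26]. The other is the change of variables along exponential tilts, which is applied to tilts of size $n^{-1/2}$ in semiparametric Bernstein–von Mises theorems [6]. Here the tilts are of order one.

1.1. *Organization of the paper.* Section 2.1 describes the approach and collects facts about $L$-projections. Section 2.2 proves the sharp BST for an arbitrary prior. Section 2.3 introduces tiltable priors and conditions them on moment restrictions. The finite-sample theorem is in Section 2.4, and the equivalence of posteriors is in Section 2.5. Section 2.6 concerns the choice of discrepancy.

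**2. Sharp BST's, $L$-projections and EL.** The sample space $\mathcal X$ is Polish, and $\mathcal P$ is the set of its Borel probability measures. We write $Pf\triangleq\int f\,dP$, and $\mathbb P_n$ for the empirical measure. For a prior $\Pi$ on $\mathcal P$, the posterior is $\Pi_n$, the posterior expectation is $E_n$, and $G_n\triangleq\int P^n\,\Pi(dP)$ is the marginal law of the sample. The case $n=0$ refers to the prior. For bounded $h$, the *tilt* of $P$ is $T_hP\triangleq e^hP/Pe^h$.

2.1. *The $L$-projection as a change of coordinates.* Fix a bounded measurable $u:\mathcal X\to\mathbb R^d$. Let

$$
g_\lambda\triangleq1+\lambda\cdot u,\qquad \Lambda\triangleq\{\lambda:\inf_x g_\lambda(x)>0\},\qquad h_\lambda\triangleq-\log g_\lambda,
$$

$$
\psi_P(\lambda)\triangleq P\log g_\lambda,\qquad S_P(\lambda)\triangleq P(uu^{\top}/g_\lambda^2),\qquad V(P)\triangleq Puu^{\top}.
$$

The set $\Lambda$ is open and convex. The function $\psi_P$ has gradient $P(u/g_\lambda)$ and Hessian $-S_P(\lambda)$, and

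$$
(2.1)\qquad Pg_\lambda^{-1}=1-\lambda\cdot\nabla\psi_P(\lambda).
$$

Call $P$ *regular* for $u$ if $V(P)$ is nonsingular and $\nabla\psi_P$ vanishes at a point $\lambda(P)\in\Lambda$. This point is unique, by strict concavity. For regular $P$ put

$$
P^*\triangleq P/g_{\lambda(P)},\qquad S(P)\triangleq S_P(\lambda(P)).
$$

By (2.1), $P^*$ is a probability measure in $\Phi(u)$. Every $Q\in\Phi(u)$ has $Qg_\lambda=1$, so Jensen's inequality gives ${\rm KL}(P\|Q)\ge\psi_P(\lambda)$. Equality holds at $(P^*,\lambda(P))$. Hence $P^*$ is the $L$-projection of $P$ (cf. [14], Theorem 2.3). The arithmetic–geometric mean inequality similarly gives

$$
(2.2)\qquad R_n(u)\le\prod_{i=1}^n g_\lambda(X_i)^{-1},\qquad\lambda\in\Lambda,
$$

with equality at $\hat\lambda\triangleq\lambda(\mathbb P_n)$ when $\mathbb P_n$ is regular.

Informally, our approach is as follows. A regular $P$ can be written in exactly one way as $g_\lambda Q$ with $Q\in\Phi(u)$. In the coordinates $(Q,\lambda)$ the likelihood is the likelihood of $Q$ times $\prod_i g_\lambda(X_i)$. Integrating out $\lambda$ against a function $\nu\ge0$ therefore produces the factor

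$$
W_n(\nu)\triangleq\int_\Lambda\prod_{i=1}^n g_\lambda(X_i)\,\nu(\lambda)\,d\lambda,
$$

which does not depend on $Q$. This integral, familiar as the wealth of a universal portfolio [8], is of order $n^{-d/2}/R_n(u)$. If the prior is comparable with a product measure in these coordinates, the infinite-dimensional integral over $Q$ cancels from the Bayes factor, and EL remains.

Given $M,\delta>0$, call $\lambda$ *admissible* if $|\lambda|\le M$ and $g_\lambda\ge\delta$ on $\mathcal X$. The letters $c,C$ denote positive constants. They may depend on $d,M,\delta$ and on other objects fixed in a statement, but not on $n$, $u$ or the sample.

LEMMA 2.1. *Let $|u|\le M$ and $V(P)\succeq\delta I$, and let $\lambda_0$ be admissible. If $|\nabla\psi_P(\lambda_0)|\le c$, then $P$ is regular and $|\lambda(P)-\lambda_0|\le C|\nabla\psi_P(\lambda_0)|$.*

PROOF. On the ball of radius $\delta/(2M)$ about $\lambda_0$ we have $\delta/2\le g_\lambda\le C$. Hence $S_P(\lambda)\succeq sI$ there, for a constant $s>0$. The outward derivative of $\psi_P$ at distance $t$ from the center is at most $|\nabla\psi_P(\lambda_0)|-st$. The maximum over the ball is thus attained within $|\nabla\psi_P(\lambda_0)|/s$ of the center, and is interior if $c$ is small. □

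LEMMA 2.2. *Let $|u|\le M$ and $V(\mathbb P_n)\succeq\delta I$, and let $\mathbb P_n$ be regular with $\hat\lambda$ admissible. If the supremum, the integral and the Lipschitz constant of $\nu\ge0$ are bounded by a fixed number, then*

$$
\big|(n/2\pi)^{d/2}\det S(\mathbb P_n)^{1/2}R_n(u)W_n(\nu)-\nu(\hat\lambda)\big|\le Cn^{-1/2}.
$$

PROOF. Write $\psi=\psi_{\mathbb P_n}$. By (2.2), $R_nW_n(\nu)=\int_\Lambda\nu\, e^{n\{\psi-\psi(\hat\lambda)\}}$. On the ball of radius $\delta/(2M)$ about $\hat\lambda$, $\psi$ is uniformly strongly concave and has bounded third derivatives. There, with $\lambda=\hat\lambda+t/\sqrt n$, the exponent is at most $-c|t|^2$ and equals $-t^\top S(\mathbb P_n)t/2+O(|t|^3/\sqrt n)$. Outside the ball it is at most $-cn$, by concavity. Integration gives the claim. □

2.2. *Sharp BST for an arbitrary prior.* Let $v:\mathcal X\to\mathbb R^d$ be bounded and measurable. After a translation we may assume that $v$ vanishes at some point. Let $f_n(z)$ be the Lebesgue density of the absolutely continuous part of the posterior law of $Pv$.

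Put $A\triangleq\{a:\inf_x(1+a\cdot v(x))>0\}$. For $a\in A$, let $P^a$ be the probability measure proportional to $P/(1+a\cdot v)$. Let $\Pi^a$ be the image of $\Pi$ under the inverse of the map $P\mapsto P^a$. Let $\rho_a$ be the density with respect to $\Pi$ of the absolutely continuous part of $\Pi^a$. Informally, $\rho_a(P)$ is the ratio of the prior density at $P^a$ to that at $P$. Jointly measurable versions of $f_n$ and $\rho_a$ are used.

Let $D$ be the set of pairs $(r,z)$ such that $r$ is regular for $u=v-z$. For such a pair, $r^*=r^a$ with $a=\lambda(r)/(1-\lambda(r)\cdot z)$. The denominator is positive because it is a value of $g_{\lambda(r)}$.

THEOREM 2.1 (Sharp BST). *Let $\Pi$ be any prior under which ${\rm Cov}_P(v)$ is almost surely nonsingular. For $\Pi\otimes{\rm Leb}$-almost every $(r,z)\in D$,*

$$
(2.3)\qquad \lim_{n\to\infty}\frac{f_n(z)}{(n/2\pi)^{d/2}R_n(v-z)}=\frac{\rho_a(r)}{\sqrt{\det S(r)}}\qquad a.s.\ r^\infty .
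$$

*The limit is positive almost everywhere on $D$ if and only if, for almost every $a\in A$, the law of $P^a$ under $\Pi$ is absolutely continuous with respect to $\Pi$.*

PROOF. *Coordinates.* Let $P$ have nonsingular covariance and let $a\in A$. Put $Q=P^a$, $z=Qv$, $u=v-z$ and $\lambda=a/(1+a\cdot z)$. Then $P=g_\lambda Q$, so $(P,z)\in D$ and $\lambda(P)=\lambda$. The map $(P,a)\mapsto(P,z)$ is a measurable bijection onto $D$, whose inverse was given before the theorem.

Since $Qu=0$, we have $Q(u/g_\lambda)=-S(P)\lambda$. Also $Q(uu^\top/g_\lambda)=S(P)$. It follows that

$$
\frac{\partial z}{\partial a}\Big|_{P}=-Q\Big(\frac{uv^\top}{1+a\cdot v}\Big)=-S(P)\frac{I-\lambda z^\top}{1+a\cdot z},
\qquad
\frac{\partial\lambda}{\partial a}\Big|_{z}=\frac{I-\lambda z^\top}{1+a\cdot z}.
$$

The absolute values of the two determinants are $j\det S(P)$ and $j$, where $j\triangleq(1+a\cdot z)^{-d-1}>0$.

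*An auxiliary measure.* Let $\nu$ be the standard normal density on $\mathbb R^d$. Draw $Q$ from $\Pi$, set $z=Qv$ and $u=v-z$, give $\lambda$ the measure $\nu(\lambda)d\lambda$ on the corresponding set $\Lambda$, and set $P=g_\lambda Q$. Let $N$ be the resulting finite measure of $(P,z)$.

For fixed $Q$, the map $a\mapsto\lambda$ is a bijection from $A$ onto $\Lambda$. In the coordinates $(P,a)$, the measure $N$ is therefore $\nu(\lambda)j\,\Pi^a(dP)\,da$. In the same coordinates, the restriction of $\Pi(dP)\,dz$ to $D$ is $j\det S(P)\,\Pi(dP)\,da$. Hence on $D$ the absolutely continuous part of $N$ with respect to $\Pi(dP)\,dz$ has density

$$
(2.4)\qquad \nu(\lambda(P))\,\rho_a(P)/\det S(P).
$$

*Martingale limit.* On $\mathcal P\times\mathbb R^d\times\mathcal X^\infty$ consider

$$
N_1=N(dP,dz)P^\infty(dx),\qquad N_2=\Pi(dP)\,\nu(z)dz\,P^\infty(dx).
$$

Let $\mathcal F_n=\sigma(z,X_1,\ldots,X_n)$. By the factorization of the likelihood, the restrictions of $N_1$ and $N_2$ to $\mathcal F_n$ are

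$$
W_n(\nu)\,G_n(dx)\,\Pi_n(Pv\in dz)\qquad\text{and}\qquad G_n(dx)\,\nu(z)dz,
$$

where $W_n$ is formed with $u=v-z$. The absolutely continuous part of the first with respect to the second has density $W_n(\nu)f_n(z)/\nu(z)$.

These densities converge $N_2$-a.s. to the corresponding density on $\mathcal F_\infty$. To see this, apply Lévy's martingale theorem to the densities of $N_1$ and $N_2$ with respect to $N_1+N_2$, and take the ratio. Under both measures $P$ is the weak limit of $\mathbb P_n$, so it is $\mathcal F_\infty$-measurable up to a null set. Consequently, $W_n(\nu)f_n(z)$ converges to (2.4), $N_2$-a.s. on $D$.

Finally, fix $(r,z)\in D$. By the strong law and Lemma 2.1, $\mathbb P_n$ is eventually regular, $\hat\lambda\to\lambda(r)$ and $S(\mathbb P_n)\to S(r)$, a.s. $r^\infty$. Lemma 2.2 now gives (2.3).

The limit is positive almost everywhere exactly when $\Pi\ll\Pi^a$ for almost every $a$. Applying the bijection $P\mapsto P^a$ to both measures gives the stated condition. □

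Thus, at these pairs $(r,z)$, no prior has a posterior density of larger order than $n^{d/2}R_n$. This order is attained exactly when the prior does not rule out the $L$-projections of its own draws.

EXAMPLE 2.1. Dirichlet processes satisfy the condition for every $v$, by (2.5) below.

Next, let $\mathcal X$ be compact, $v$ continuous, and $P=T_U\mu$, where $\mu$ has full support and $U$ is a continuous Gaussian process. By the Cameron–Martin theorem [4], $\rho_a>0$ if $\log(1+a\cdot v)$ belongs, up to a constant, to the reproducing kernel Hilbert space of $U$. Otherwise $\rho_a=0$.

For a Pitman–Yor process with discount $\sigma\in(0,1)$ and nonatomic base measure $\mu$, the limit (2.3) is zero. Its $i$th largest weight is asymptotic to a positive random multiple of $i^{-1/\sigma}$ [19], and its atoms are i.i.d. $\mu$, independently of the weights. The empirical distribution of the atoms of $T_hP$ heavier than $\varepsilon$ therefore tends to $T_{\sigma h}\mu$ as $\varepsilon\to0$. Hence $\Pi^a\perp\Pi$ for $a\ne0$.

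2.3. *Tiltable priors and conditioning on moments.* To treat a given truth, we need a quantitative form of quasi-invariance.

Let $(\mathfrak B,\|\cdot\|)$ be either the bounded measurable functions with the supremum norm or, for $\mathcal X=[0,1]^p$, the space $C^m$ with its usual norm. For $u\in\mathfrak B^d$ put $\|u\|=\sum_j\|u_j\|$. In both spaces, multiplication is bounded. Also, $g\mapsto\log g$ and $g\mapsto1/g$ are bounded and Lipschitz on $\{g:\|g\|\le M,\ g\ge\delta\}$.

The likelihood ratio of $T_hP$ to $P$ is

$$
\ell_h(P)\triangleq\exp\{n(\mathbb P_nh-\log Pe^h)\},
$$

which equals one when $n=0$.

Call $\Pi$ *tiltable* if there are positive random variables $\rho_h$, $h\in\mathfrak B$, with $\rho_0=1$, and a constant $C_0$ with the following property. For every $n\ge0$ and every sample at which the posterior is defined, there is a number $\gamma_n\ge1$ such that:

(T1) $E_nF(P)=E_n[F(T_hP)\ell_h(P)\rho_h]$ for all $h$ and all measurable $F\ge0$.

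(T2) $E_n\ell_h(P)\le e^{\gamma_n\|h\|}$ for all $h$.

(T3) $\log\rho_h=\beta_n(h)+\xi_h$, where $\beta_n$ depends only on the sample, $\beta_n(0)=0$, and for all $h,h'$,

$$
|\beta_n(h)-\beta_n(h')|\le\gamma_n(1+\|h\|+\|h'\|)\|h-h'\|,\qquad|\xi_h-\xi_{h'}|\le Z\|h-h'\|.
$$

Here $Z$ is a random variable with $E_ne^{tZ}\le C_0e^{C_0t^2}$ for $t\ge0$.

The $\rho_h$ are functions of $P$, or of latent variables generating $P$, and do not depend on the sample. They are taken to be jointly measurable in any Euclidean parameter on which $h$ depends measurably.

By a *series prior* we mean the law of $T_U\mu$, where $\mu$ is Lebesgue measure on $[0,1]^p$ and $U=\sum_i\zeta_i\phi_i$. The $\zeta_i$ are i.i.d., the $\phi_i$ are continuous, and the series converges uniformly a.s. We require that each $h\in\mathfrak B=C^m$ be, up to a constant, a uniformly convergent series $\sum_i c_i(h)\phi_i$. The $c_i$ are linear, with $|c_i(h)|\le a_i\|h\|$ and $\sum_i a_i<\infty$.

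For example, take a sufficiently smooth wavelet basis, scaled at level $l$ by $2^{-l(s+p/2)}$ with $s>0$, and Laplace or normal coefficients. Then $a_i=O(2^{-l(m-s)})$ at level $l$, so any $m>s+p$ will do.

The posterior of a series prior is given by Bayes' formula. That of the Dirichlet process ${\rm DP}(\alpha)$ is ${\rm DP}(\alpha+n\mathbb P_n)$.

LEMMA 2.3. (i) *${\rm DP}(\alpha)$ is tiltable on the bounded measurable functions, with constant $\gamma_n$ and*

$$
(2.5)\qquad \rho_h=e^{\alpha h}(Pe^h)^{-\alpha(\mathcal X)}.
$$

(ii) *A series prior whose coefficients have a Lipschitz log-density on $\mathbb R$ is tiltable with constant $\gamma_n$.*

(iii) *A series prior with standard normal coefficients is tiltable. If $r$ is in its Kullback–Leibler support, then $\gamma_n=o(\sqrt n)$ a.s. $r^\infty$.*

PROOF. In (i), condition (T1) with $n=0$ is the known quasi-invariance of the Dirichlet process (cf. [26]). For $h$ constant on the cells of a finite partition it is a change of variables in the Dirichlet density, and uniform approximation gives the general case. Applying this identity to $\alpha+n\mathbb P_n$ gives (T1) for all $n$.

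For a series prior with coefficient density $q$, tilting by $h$ shifts each $\zeta_i$ by $c_i(h)$. Thus (T1) holds with $\rho_h=\prod_i q(\zeta_i+c_i(h))/q(\zeta_i)$. In (ii) the product converges boundedly, and in (iii) it is the Cameron–Martin density.

In (i) and (ii) we have $|\log\rho_h-\log\rho_{h'}|\le C\|h-h'\|$. This gives (T3) with $\beta_n=0$. Condition (T2) follows from (T1) with $F=1$.

In (iii) the likelihood is log-concave in $(\zeta_i)$ and is bounded by $e^{2n\|U\|_\infty}$. We use Prékopa's theorem that marginals of log-concave functions are log-concave [20]. It shows that each finite-dimensional marginal of the posterior has a log-concave density $\chi$ with respect to the standard normal law. Here one first truncates the series and then passes to the limit, Fernique's theorem [4] providing domination. For a vector $c$ of this finite dimension,

$$
t\mapsto E_ne^{tc\cdot\zeta-t^2|c|^2/2}=E_0\chi(\zeta+tc)
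$$

is again log-concave. Bounding its logarithm by the tangent at zero gives, with $\bar\zeta=E_n\zeta$,

$$
(2.6)\qquad E_ne^{c\cdot(\zeta-\bar\zeta)}\le e^{|c|^2/2}.
$$

Fatou's lemma extends (2.6) to $c=c(h)$. Now take

$$
\beta_n(h)=-c(h)\cdot\bar\zeta-\tfrac12|c(h)|^2,\qquad Z=\sum_i a_i|\zeta_i-\bar\zeta_i|,\qquad \gamma_n=1+\Big(\sum_i a_i\Big)^2+E_nZ_0,
$$

where $Z_0=\sum_i a_i|\zeta_i|$. Then (T3) follows from (2.6) and Jensen's inequality. Applying (T1) to $F=\ell_h$ and the tilt $-h$ gives $E_n\ell_h=E_n\rho_{-h}\le e^{c(h)\cdot\bar\zeta}$, which implies (T2).

It remains to bound $\gamma_n$. Under the prior $Z_0$ has Gaussian tails. Write Bayes' formula for $E_n[Z_0;Z_0>\varepsilon\sqrt n]$ with likelihoods divided by that of $r$. The numerator has $r^n$-expectation at most $Ce^{-c\varepsilon^2n}$. The denominator is a.s. at least $e^{-o(n)}$, as in Schwartz's theorem ([13], Chapter 6). The Borel–Cantelli lemma gives $E_nZ_0=o(\sqrt n)$. □

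We next condition a tiltable prior on $Pu=0$. A *test function* is a bounded measurable $F\ge0$ on $\mathcal P$ that is continuous in total variation and vanishes on $\{\det V\le\eta\}$ for some $\eta>0$. Let $\omega_\varepsilon$ be the volume of a ball of radius $\varepsilon$ in $\mathbb R^d$. Expressions involving $\lambda(P)$ are read as zero when $P$ is not regular.

LEMMA 2.4. *Let $\Pi$ be tiltable and $u\in\mathfrak B^d$. There is a unique $\sigma$-finite measure $\sigma_n$ on $\Phi(u)\cap\{\det V>0\}$ such that, for every test function,*

$$
\sigma_n(F)=\lim_{\varepsilon\to0}\omega_\varepsilon^{-1}E_n[F(P);|Pu|\le\varepsilon].
$$

*For every measurable $F\ge0$ and every continuous $\nu\ge0$ with compact support in $\Lambda$,*

$$
(2.7)\qquad W_n(\nu)\,\sigma_n(F)=E_n\Big[F(P^*)\frac{\rho_{h_{\lambda(P)}}\,\nu(\lambda(P))}{\det S(P)}\Big].
$$

*Moreover, conditioning commutes with updating:*

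$$
(2.8)\qquad \sigma_0(dQ)\,Q^n(dx)=G_n(dx)\,\sigma_n(dQ).
$$

PROOF. Let $F$ be a test function. Apply (T1) with $h=h_\lambda$, multiply by $\nu(\lambda)\prod_i g_\lambda(X_i)$, and integrate over $\lambda$. This gives

$$
W_n(\nu)E_n[F(P);|Pu|\le\varepsilon]
=E_n\int\frac{\nu(\lambda)F(T_{h_\lambda}P)\rho_{h_\lambda}}{(Pg_\lambda^{-1})^{n}}\,1\{|\nabla\psi_P(\lambda)|\le\varepsilon Pg_\lambda^{-1}\}\,d\lambda .
$$

On the support of $\nu$, the functions $g_\lambda$ lie between two positive constants. So the integrand vanishes unless $\det V(P)$, and with it $\det S_P(\lambda)$, exceeds a positive constant. For such $P$ the map $\lambda\mapsto y=\nabla\psi_P(\lambda)$ is injective, with absolute Jacobian $\det S_P(\lambda)$. By (2.1), the constraint reads $|y|\le\varepsilon(1-\lambda\cdot y)$.

After this substitution, the inner integral divided by $\omega_\varepsilon$ converges to the bracket in (2.7). For fixed $n$ it is bounded by a multiple of $\sup\{\rho_{h_\lambda}:\lambda\in{\rm supp}\,\nu\}$, which is integrable by (T3). Dominated convergence proves that the limit exists and that (2.7) holds for test functions.

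For $\nu\not\equiv0$, the right side of (2.7) divided by $W_n(\nu)$ defines a measure that is finite on each set $\{\det V>\eta\}$. Test functions determine such a measure. Hence it does not depend on $\nu$, and (2.7) holds in general.

For (2.8), represent $\sigma_0$ by (2.7) with $\int\nu=1$. Use the identities

$$
(P^*)^n(dx)=\prod_i g_{\lambda(P)}(x_i)^{-1}P^n(dx),\qquad \Pi(dP)P^n(dx)=G_n(dx)\Pi_n(dP).
$$

The result is $G_n(dx)$ times the right side of (2.7), with $\nu$ replaced by $\tilde\nu(\lambda)=\nu(\lambda)/\prod_i g_\lambda(x_i)$. Since $W_n(\tilde\nu)=1$, (2.8) follows. □

Fix a continuous weight $w:[0,\infty)\to[0,\infty)$ that is positive and locally Lipschitz on $(0,\infty)$. Define

$$
\Pi_u(dQ)\triangleq w(\det V(Q))\,\sigma_0(dQ),\qquad B_n(u)\triangleq\sigma_n\big(w(\det V)\big).
$$

The measure $\Pi_u$ is an unnormalized prior on $\Phi(u)$ that depends neither on $n$ nor on the data. By (2.8), $B_n(u)$ is its exact marginal likelihood with respect to $G_n$.

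The weight records how the conditioning is done. The choice $w=1$ conditions on small values of $Pu$, and $w(t)=\sqrt t$ corresponds to standardized moments. If $w(t)\le Ct$, then (2.7) shows that $\Pi_u$ has finite mass, uniformly over $\|u\|\le M$.

The following estimates need no support or entropy condition.

LEMMA 2.5. *Let $\Pi$ be tiltable and $\gamma_n\le\sqrt n$.*

(i) *If $\|f\|\le M$ and $t\ge0$, then $E_n\exp\{t\sqrt n|(P-\mathbb P_n)f|\}\le2e^{tM+t^2M^2/2}$.*

(ii) *Let functions $f_e\ge0$, indexed by unit vectors $e\in\mathbb R^d$, satisfy $\|f_e\|\le M$, $|f_e-f_{e'}|\le M|e-e'|$ and $\mathbb P_nf_e\ge\delta$. For each $q>0$ there are constants $C,n_0$ such that $E_n(\min_ePf_e)^{-q}\le C$ for $n\ge n_0$.*

(iii) *If $\|h\|,\|h'\|\le M$, then $|\log E_n\rho_h-\log E_n\rho_{h'}|\le C\gamma_n\|h-h'\|$.*

PROOF. (i) Hoeffding's lemma gives $\log Pe^h\le Ph+\|h\|_\infty^2/2$. Apply (T2) to $h=\pm tf/\sqrt n$.

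(ii) Rescale so that $M=1$, and write $\delta=2b$. Let $0<\varepsilon<1$ and $t=\log(1/\varepsilon)$. If $Pf_e\le\varepsilon$, then $Pe^{tf_e}\le1+e^tPf_e\le2$, so $\ell_{tf_e}(P)\ge2^{-n}\varepsilon^{-2nb}$. By (T2) and Markov's inequality,

$$
\Pi_n(Pf_e\le\varepsilon)\le2^n\varepsilon^{2nb-\gamma_n}.
$$

Take an $\varepsilon/2$-net of the sphere with at most $(5/\varepsilon)^d$ points. For $\varepsilon\le2^{-1/b}$ it gives

$$
\Pi_n(\min_ePf_e\le\varepsilon/2)\le5^d\varepsilon^{nb-\sqrt n-d}.
$$

The exponent exceeds $q+1$ for large $n$, which proves (ii).

(iii) By (T3) and Jensen's inequality, $E_ne^{\xi_h}\ge c$. Also $|E_ne^{\xi_h}-E_ne^{\xi_{h'}}|\le\|h-h'\|E_n[Ze^{MZ}]$. Combine these bounds with the bound on $\beta_n$. □

Taking $f_e=(e\cdot u)^2$ in (ii), we see that $\|u\|\le M$ and $V(\mathbb P_n)\succeq\delta I$ imply

$$
(2.9)\qquad E_n[\det V(P)^{-4}]\le C,\qquad n\ge n_0.
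$$

2.4. *Sharp BST for a fixed sample.* In the next theorem the sample is not assumed to come from any distribution.

THEOREM 2.2. *Fix a tiltable prior, a weight $w$, and $d,M,\delta$. There are constants $C,n_0$ such that the following holds whenever $n\ge n_0$, $\gamma_n\le\sqrt n$, $\|u\|\le M$ and $V(\mathbb P_n)\succeq\delta I$.*

(i) *For every admissible $\lambda_0$,*

$$
B_n(u)\le Cn^de^{C\gamma_n}\prod_i g_{\lambda_0}(X_i)^{-1}.
$$

(ii) *If $\mathbb P_n$ is regular and $\hat\lambda$ is admissible, then*

$$
(2.10)\qquad B_n(u)=(n/2\pi)^{d/2}R_n(u)\,b_n(u)\,(1+\varepsilon_n),\qquad|\varepsilon_n|\le\frac{C\gamma_n}{\sqrt n},
$$

*where*

$$
b_n(u)\triangleq\frac{w(\det V(\mathbb P_n^*))}{\sqrt{\det S(\mathbb P_n)}}\;E_n\rho_{h_{\hat\lambda}}.
$$

(iii) *Suppose in addition that $\Pi={\rm DP}(\alpha)$. Then $E_n\rho_{h_{\hat\lambda}}$ may be replaced in $b_n$ by $\exp(-\int\log g_{\hat\lambda}\,d\alpha)$. The posterior under $\Pi_u$ is within $C/\sqrt n$ in total variation of the law of $P^*$, where $P\sim{\rm DP}(\alpha+n\mathbb P_n)$ and $P^*$ is defined arbitrarily for nonregular $P$.*

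PROOF. Let $\kappa=\delta/(4M)$. Take $\nu$ equal to one within distance $\kappa$ of $\lambda_0$, zero beyond distance $2\kappa$, and linear in the distance in between. On its support $\delta/2\le g_\lambda\le C$ and $\|h_\lambda\|\le C$. By (T3), the bracket in (2.7) with $F=w(\det V)$ is at most

$$
(2.11)\qquad Ce^{C\gamma_n+CZ}/\det V(P).
$$

Its expectation is at most $Ce^{C\gamma_n}$, by (2.9). Within distance $\kappa/n$ of $\lambda_0$ we have $g_\lambda\ge(1-1/(4n))g_{\lambda_0}$. Hence $W_n(\nu)\ge cn^{-d}\prod_i g_{\lambda_0}(X_i)$, and (i) follows.

For (ii), take $\lambda_0=\hat\lambda$ and write $\hat g=g_{\hat\lambda}$, $\hat h=h_{\hat\lambda}$. Define

$$
Y\triangleq\frac{w(\det V(P^*))}{w(\det V(\mathbb P_n^*))}\,\frac{\det S(\mathbb P_n)}{\det S(P)}\,\frac{\rho_{h_{\lambda(P)}}}{E_n\rho_{\hat h}}\,\nu(\lambda(P)),
\qquad Y_0\triangleq\frac{\rho_{\hat h}}{E_n\rho_{\hat h}}.
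$$

By (2.7) and Lemma 2.2,

$$
B_n(u)=(n/2\pi)^{d/2}R_n(u)\,b_n(u)\,(1+O(n^{-1/2}))\,E_nY.
$$

Since $E_nY_0=1$, it suffices to prove

$$
(2.12)\qquad E_n|Y-Y_0|\le C\gamma_n/\sqrt n.
$$

The term $\beta_n(\hat h)$ cancels in $Y_0$, so $Y_0\le Ce^{CZ}$. Let $\Delta$ be the sum of $|(P-\mathbb P_n)f|$ over the entries $f$ of

$$
u/\hat g,\qquad uu^\top,\qquad uu^\top/\hat g,\qquad uu^\top/\hat g^2.
$$

By Lemma 2.5(i), each exponential moment of $\sqrt n\Delta$ is bounded. Taking $t$ proportional to $\sqrt n$ there also gives $\Pi_n(\Delta>c_1)\le Ce^{-cn}$ for any fixed $c_1>0$.

Choose $c_1$ small and suppose $\Delta\le c_1$. Then $V(P)\succeq\delta I/2$ and $|\nabla\psi_P(\hat\lambda)|\le\Delta$. By Lemma 2.1, $P$ is regular and $|\lambda(P)-\hat\lambda|\le C\Delta\le\kappa$. Consequently $\nu(\lambda(P))=1$, and

$$
S(P)-S(\mathbb P_n)=O(\Delta),\qquad V(P^*)-V(\mathbb P_n^*)=O(\Delta),\qquad\|h_{\lambda(P)}-\hat h\|\le C\Delta.
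$$

The eigenvalues of $S(\mathbb P_n)$ and $V(\mathbb P_n^*)$ lie in $[c,C]$. Together with (T3), these bounds give $|\log(Y/Y_0)|\le C(\gamma_n+Z)\Delta$. Since $1\le\gamma_n\le\sqrt n$, on this event

$$
|Y-Y_0|\le\frac{C\gamma_n}{\sqrt n}\,(1+Z)\,\sqrt n\Delta\;e^{CZ+C\sqrt n\Delta}.
$$

By Hölder's inequality, the expectation of the right side is at most $C\gamma_n/\sqrt n$.

On $\{\Delta>c_1\}$, both $Y$ and $Y_0$ satisfy a bound of the form (2.11). Hölder's inequality and (2.9) bound the contribution of this event by $Ce^{C\gamma_n-cn}\le C/\sqrt n$. This proves (2.12).

For (iii), note that $P\hat g^{-1}=1+O(\Delta)$ by (2.1), and that $P\hat g^{-1}\in[c,C]$. Hence (2.5) gives $\rho_{\hat h}=e^{\alpha\hat h}(1+O(\Delta))$. This proves the first claim. With (2.12) it also gives $E_n|Y-1|\le C/\sqrt n$. By (2.7) and (2.8), the posterior under $\Pi_u$ is the image of $Y\Pi_n/E_nY$ under $P\mapsto P^*$. The second claim follows. □

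Part (iii) concerns the entire infinite-dimensional posterior. It does not conflict with [11], because the approximating law is that of the $L$-projection of a posterior draw, and no Gaussian limit is asserted.

2.5. *Equivalence of posteriors in the semiparametric model.* Let $\Theta$ be compact, and let $\pi$ be a probability measure with support $\Theta$. Let $u_\theta(x)$ be jointly measurable, with $\sup_\theta\|u_\theta\|<\infty$. A subscript $\theta$ marks objects formed with $u_\theta$.

We put on the model the prior $\pi(d\theta)\Pi_{u_\theta}(dQ)$, which has finite mass if $w(t)\le Ct$. The exact posterior of $\theta$ is then

$$
\pi_n(d\theta)\propto B_n(u_\theta)\,\pi(d\theta).
$$

Let $r$ be any distribution under which $\Pi_n$ is a.s. defined, and put

$$
K(\theta)\triangleq\sup_{\lambda\in\Lambda_\theta}r\log g_{\theta,\lambda}.
$$

We assume the following.

(M1) At each $\theta$, the map $\theta'\mapsto u_{\theta'}(x)$ is continuous for $r$-almost every $x$. For each $\lambda$, the map $\theta\mapsto\inf_x\lambda\cdot u_\theta(x)$ is continuous.

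(M2) $V_\theta(r)$ is nonsingular for every $\theta$.

(M3) $r$ is regular for $u_\theta$ at every minimizer $\theta$ of $K$.

Condition (M1) allows the indicator functions of quantile models. It makes $K$ lower semicontinuous, so $K$ attains its minimum $K_0$ on a compact set $\Theta_0$. The measures $r^*_\theta$, $\theta\in\Theta_0$, are $L$-projections of $r$ on $\Phi(\Theta)$. If the model is correct, then $\Theta_0=\{\theta:ru_\theta=0\}$ and (M3) holds automatically, with multiplier zero.

THEOREM 2.3. *Let $\Pi$ be tiltable and assume (M1)–(M3). Suppose that one of the following holds, the conditions on $\gamma_n$ being understood a.s. $r^\infty$.*

(a) *The model is correct, $\gamma_n$ is bounded, and $w(t)=\sqrt t$ at the points $t=\det V_\theta(r)$, $\theta\in\Theta_0$.*

(b) *$\Theta_0=\{\theta_*\}$ and $\gamma_n$ is bounded. As $\theta\to\theta_*$, either $\|u_\theta-u_{\theta_*}\|\to0$, or $\Pi={\rm DP}(\alpha)$ and $u_\theta\to u_{\theta_*}$ $\alpha$-almost everywhere.*

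(c) *$\Theta_0=\{\theta_*\}$ with $\theta_*$ interior, and $\gamma_n=o(\sqrt n)$. Near $\theta_*$, the map $\theta\mapsto u_\theta\in\mathfrak B^d$ is twice continuously differentiable and $\pi$ has a positive continuous density. The matrix $J=\nabla^2K(\theta_*)$ is nonsingular.*

*Then*

$$
\|\pi_n-\pi_n^{\rm EL}\|_{\rm TV}\to0\qquad a.s.\ r^\infty.
$$

*In case* (c), *both measures merge with $N(\hat\theta_{\rm EL},(nJ)^{-1})$, where $\hat\theta_{\rm EL}$ maximizes $R_n(u_\theta)$. If $\Pi={\rm DP}(\alpha)$, then in each case the joint posterior of $(\theta,Q)$ merges in total variation with the law of $(\theta,P^*_\theta)$, where $\theta\sim\pi_n^{\rm EL}$ and $P\sim{\rm DP}(\alpha+n\mathbb P_n)$ are independent.*

PROOF. We use the following uniform strong law (cf. [25]). If a uniformly bounded, jointly measurable family of functions has a compact Euclidean index set and is $r$-a.s. continuous at each index, then its empirical means converge uniformly a.s. In particular, by (M2), there is $\delta>0$ such that eventually $V_\theta(\mathbb P_n)\succeq\delta I$ for all $\theta$.

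*Behavior near $\Theta_0$.* By (M1) and Lemma 2.1, the set of $\theta$ at which $r$ is regular is open in $\Theta$, and $\lambda_\theta(r)$ is continuous on it. Choose a compact neighborhood $\mathcal N$ of $\Theta_0$ inside this set. Apply the uniform strong law and Lemma 2.1 at the points $\lambda_\theta(r)$, $\theta\in\mathcal N$. Eventually $\mathbb P_n$ is regular throughout $\mathcal N$, and the multipliers $\hat\lambda_\theta$ are admissible for fixed $M,\delta$. Uniformly on $\mathcal N$,

$$
\hat\lambda_\theta\to\lambda_\theta(r),\qquad K_n(\theta)\triangleq-n^{-1}\log R_n(u_\theta)\to K(\theta).
$$

The matrices appearing in $b_n(u_\theta)$ also converge uniformly, to their continuous population counterparts. Hence (2.10) holds on $\mathcal N$ with $\sup_\theta|\varepsilon_n|\to0$. By Lemma 2.5(iii), $\log b_n(u_\theta)=O(\gamma_n)$ there. Since $\pi$ has full support,

$$
(2.13)\qquad \min\Big\{\int R_n(u_\theta)\,d\pi,\ \int B_n(u_\theta)\,d\pi\Big\}\ge e^{-nK_0-o(n)}.
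$$

*Behavior away from $\Theta_0$.* Let $O\subset\mathcal N$ be an open neighborhood of $\Theta_0$. Each $\theta\notin O$ has a $\lambda\in\Lambda_\theta$ with $r\log g_{\theta,\lambda}>K_0$. By (M1), this inequality and a positive lower bound on $g_{\theta,\lambda}$ persist on a compact neighborhood of $\theta$. Finitely many such neighborhoods cover $\Theta\setminus O$. By (2.2), Theorem 2.2(i) and the uniform strong law, there is $\eta>0$ such that eventually

$$
\sup_{\theta\notin O}\max\{R_n(u_\theta),B_n(u_\theta)\}\le e^{-n(K_0+\eta)}.
$$

With (2.13), this shows that $\pi_n(O)\to1$ and $\pi_n^{\rm EL}(O)\to1$.

*Cases* (a) *and* (b). By (2.10), it now suffices to show that the oscillation of $\log b_n(u_\theta)$ over $O$ is eventually as small as we please, when $O$ is small enough.

In (a), $\lambda_\theta(r)=0$ on $\Theta_0$. There $S_\theta(r)=V_\theta(r^*_\theta)=V_\theta(r)$, so the continuous limit of the first factor of $b_n$ equals one on $\Theta_0$. The logarithm of the second factor is $O(|\hat\lambda_\theta|)$, by Lemma 2.5(iii). The claim follows.

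In (b), the first factor has a continuous positive uniform limit, and $O$ shrinks to a point. For the second factor, Lemma 2.5(iii) gives

$$
(2.14)\qquad\big|\log E_n\rho_{h_{\theta,\hat\lambda_\theta}}-\log E_n\rho_{h_{\theta',\hat\lambda_{\theta'}}}\big|\le C\gamma_n\big(\|u_\theta-u_{\theta'}\|+|\hat\lambda_\theta-\hat\lambda_{\theta'}|\big).
$$

This suffices under norm continuity. In the Dirichlet case, use Theorem 2.2(iii) and dominated convergence in $\int\log g_{\theta,\hat\lambda_\theta}\,d\alpha$ instead.

*Case* (c). Let $O$ be a small ball about $\theta_*$, and write $\psi(\theta,\lambda)=\mathbb P_n\log g_{\theta,\lambda}$. By the implicit function theorem, $\theta\mapsto\hat\lambda_\theta$ is Lipschitz on $O$, uniformly for large $n$, and

$$
\nabla^2K_n=\psi_{\theta\theta}-\psi_{\theta\lambda}\psi_{\lambda\lambda}^{-1}\psi_{\lambda\theta}\quad\text{at }(\theta,\hat\lambda_\theta).
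$$

Thus $\nabla^2K_n\to\nabla^2K$ uniformly on $O$. The matrix $J$ is positive definite because $\theta_*$ is a minimizer. The preceding steps show that $\hat\theta_{\rm EL}$ eventually exists and tends to $\theta_*$.

Put $\theta=\hat\theta_{\rm EL}+t/\sqrt n$. On $O$, the ratio $R_n(u_\theta)/R_n(u_{\hat\theta_{\rm EL}})$ is at most $e^{-c|t|^2}$ and tends to $e^{-t^\top Jt/2}$. The logarithm of the first factor of $b_n$ is uniformly Lipschitz on $O$. So (2.14) gives

$$
\big|\log\{b_n(u_\theta)/b_n(u_{\hat\theta_{\rm EL}})\}\big|\le C\gamma_n|t|/\sqrt n=o(1)|t|.
$$

By dominated convergence, both posteriors have the stated normal approximation in total variation.

The assertion about $(\theta,Q)$ follows from Theorem 2.2(iii), which holds uniformly on $\mathcal N$. □

In case (a), the identified set $\Theta_0$ is arbitrary. The weight $w(t)=\min(\sqrt t,t/\eta)$ meets the requirement for small $\eta>0$ and gives a prior of finite mass.

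Cases (b) and (c) allow misspecification. There the theorem asserts that two posteriors agree. It does not assert frequentist coverage, since $J^{-1}$ need not be the asymptotic variance of $\hat\theta_{\rm EL}$.

The proof of (c) also evaluates the Bayes factor of the model against the unrestricted prior. When $\gamma_n$ is bounded,

$$
\log\int B_n(u_\theta)\,\pi(d\theta)=\log R_n(u_{\hat\theta_{\rm EL}})+\frac{d-k}{2}\log n+O(1)\qquad a.s.\ r^\infty.
$$

2.6. *Exponentially tilted priors and the choice of discrepancy.* It might be thought that a prior built from another discrepancy would return that discrepancy. Kitamura and Otsu ([15]; see the account in [5]) draw $\theta\sim\pi$ and $P\sim{\rm DP}(\alpha)$ independently. They take as sampling distribution the exponential tilt $Q=T_{t\cdot u_\theta}P$ that lies in $\Phi(u_\theta)$, which minimizes ${\rm KL}(Q\|P)$. This prior is proper, and its marginal on $\Theta$ is $\pi$.

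The tilt exists and is unique a.s. if zero is interior to the convex hull of the support of $\alpha\circ u_\theta^{-1}$. We assume this for every $\theta$.

THEOREM 2.4. *Assume (M1)–(M3), let $\Theta_0=\{\theta_*\}$, and let $\alpha$ and $r$ be mutually absolutely continuous. Under the Kitamura–Otsu prior, the total variation distance between the posterior of $\theta$ and $\pi_n^{\rm EL}$ tends to zero a.s. $r^\infty$.*

PROOF. Fix $\theta$ and write $u=u_\theta$, $a=\alpha(\mathcal X)$ and $u^\circ=u-\alpha u/a$. By (2.5), $\rho_{t\cdot u}(Q)=(Qe^{t\cdot u^\circ})^{-a}$. Put

$$
H_\theta(Q)\triangleq\int_{\mathbb R^d}\rho_{t\cdot u}(Q)\,dt.
$$

For a test function $F$, condition (T1) gives

$$
E_0[F(P)\rho_{t\cdot u}(P);|Pu|\le\varepsilon]=E_0[F(T_{-t\cdot u}P);|(T_{-t\cdot u}P)u|\le\varepsilon].
$$

Integrate both sides against a continuous, compactly supported $\chi(t)\ge0$, divide by $\omega_\varepsilon$, and let $\varepsilon\to0$. On the left, Lemma 2.4 applies. On the right, substitute $y=(T_{-t\cdot u}P)u$. This map is injective, and its absolute Jacobian is the determinant of the tilted covariance of $u$. That determinant is bounded below where $F>0$ and $y$ is small, so dominated convergence applies. Letting $\chi\uparrow1$, we obtain

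$$
\sigma_0(FH_\theta)=E_0[F(Q)/\det V(Q)].
$$

The prior law of $Q$ given $\theta$ is therefore $H_\theta(\det V)\,\sigma_0$. By (2.8), its marginal likelihood is $B_n'(\theta)\triangleq\sigma_n(H_\theta\det V)$. In (2.7), this differs from $B_n(u_\theta)$ with $w(t)=t$ only by the factor $H_\theta(P^*)$ inside the expectation.

To bound that factor, choose an integer $j\ge1$ with $ja>d$, and put $f_e=(e\cdot u^\circ)_+^j$ for unit vectors $e$. Under $\alpha$, the function $e\cdot u^\circ$ has integral zero and is not almost everywhere zero. Since $\alpha\ll r$, the number $rf_e$ is positive and continuous in $(\theta,e)$. By the uniform strong law, $\mathbb P_nf_e$ is eventually bounded below uniformly.

Take $\nu$ as in the proof of Theorem 2.2. Where $\nu(\lambda(P))>0$ we have $P^*\ge cP$. The inequality $e^y\ge y_+^j/j!$ then gives

$$
(2.15)\qquad\rho_{t\cdot u}(P^*)\le\min\big\{e^{C|t|},\ C|t|^{-ja}(\min_ePf_e)^{-a}\big\}.
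$$

By Lemma 2.5(ii), $H_\theta(P^*)1\{\nu(\lambda(P))>0\}$ has a uniformly bounded fourth posterior moment. By Hölder's inequality, Theorem 2.2(i) remains valid for $B_n'$.

Now let $\theta_n\to\theta_*$ be any sequence. By Lemmas 2.1 and 2.5(i) and the uniform strong law, for each $t$,

$$
P^*_{\theta_n}\exp(t\cdot u^\circ_{\theta_n})\to r^*_{\theta_*}\exp(t\cdot u^\circ_{\theta_*})
$$

in posterior probability. With (2.15), this shows that $H_{\theta_n}(P^*_{\theta_n})$ converges in posterior probability to $H_*\triangleq H_{\theta_*}(r^*_{\theta_*})\in(0,\infty)$.

The variable $Y$ in the proof of Theorem 2.2 tends to one in posterior probability. Its fourth moment is bounded, by (2.9) and (2.11). Uniform integrability now gives

$$
\frac{B_n'(\theta_n)}{B_n(u_{\theta_n})}=\frac{E_n[Y\,H_{\theta_n}(P^*_{\theta_n})]}{E_nY}\to H_* .
$$

Since the sequence was arbitrary, this ratio is eventually uniformly close to $H_*$ on small neighborhoods of $\theta_*$. The proof of Theorem 2.3(b) therefore applies with $B_n'$ in place of $B_n$. □

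Thus the discrepancy used to construct the prior contributes only a constant factor near $\theta_*$. A pseudo-posterior based on another discrepancy, including that of [22], is asymptotically singular to the posterior in Theorem 2.4 whenever it concentrates at a point other than $\theta_*$. The same holds in cases (b) and (c) of Theorem 2.3.

## REFERENCES

[1] BARVINOK, A. and HARTIGAN, J. A. (2010). Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. *Adv. in Appl. Math.* **45** 252–289.

[2] BARVINOK, A. and RUDELSON, M. (2021). A quick estimate for the volume of a polyhedron. Available at arXiv:2112.06322.

[3] BELOMESTNY, D., MÉNARD, P., NAUMOV, A., TIAPKIN, D. and VALKO, M. (2023). Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms. Available at arXiv:2304.03056.

[4] BOGACHEV, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence, RI.

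[5] BORNN, L., SHEPHARD, N. and SOLGI, R. (2019). Moment conditions and Bayesian non-parametrics. *J. Roy. Statist. Soc. Ser. B* **81** 5–43.

[6] CASTILLO, I. and ROUSSEAU, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* **43** 2353–2383.

[7] CHIB, S., SHIN, M. and SIMONI, A. (2018). Bayesian estimation and comparison of moment condition models. *J. Amer. Statist. Assoc.* **113** 1656–1668.

[8] COVER, T. M. (1991). Universal portfolios. *Math. Finance* **1** 1–29.

[9] DAVISON, A. C. and HINKLEY, D. V. (1988). Saddlepoint approximations in resampling methods. *Biometrika* **75** 417–431.

[10] FLORENS, J.-P. and SIMONI, A. (2021). Gaussian processes and Bayesian moment estimation. *J. Bus. Econom. Statist.* **39** 482–492.

[11] FREEDMAN, D. A. (1999). On the Bernstein–von Mises theorem with infinite-dimensional parameters. *Ann. Statist.* **27** 1119–1140.

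[12] GANESH, A. J. and O'CONNELL, N. (2000). A large-deviation principle for Dirichlet posteriors. *Bernoulli* **6** 1021–1034.

[13] GHOSAL, S. and VAN DER VAART, A. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge Univ. Press, Cambridge.

[14] GRENDÁR, M. and JUDGE, G. (2009). Asymptotic equivalence of empirical likelihood and Bayesian MAP. *Ann. Statist.* **37** 2445–2457.

[15] KITAMURA, Y. and OTSU, T. (2011). Bayesian analysis of moment restriction models using nonparametric priors. Unpublished manuscript, Yale Univ.

[16] LAZAR, N. (2003). Bayesian empirical likelihood. *Biometrika* **90** 319–326.

[17] LI, J., KANKANALA, S. and ROČKOVÁ, V. (2026). Empirical likelihood with generative AI. Available at arXiv:2606.00425.

[18] OWEN, A. (2001). *Empirical Likelihood*. Chapman & Hall/CRC Press, New York.

[19] PITMAN, J. and YOR, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.

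[20] PRÉKOPA, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[21] QIN, J. and LAWLESS, J. (1994). Empirical likelihood and general estimating equations. *Ann. Statist.* **22** 300–325.

[22] SCHENNACH, S. (2005). Bayesian exponentially tilted empirical likelihood. *Biometrika* **92** 31–46.

[23] SCHENNACH, S. (2007). Point estimation with exponentially tilted empirical likelihood. *Ann. Statist.* **35** 634–672.

[24] SUEISHI, N. (2024). Large sample justifications for the Bayesian empirical likelihood. *Econometric Theory* **40**.

[25] TAUCHEN, G. (1985). Diagnostic testing and evaluation of maximum likelihood models. *J. Econometrics* **30** 415–443.

[26] TSILEVICH, N., VERSHIK, A. and YOR, M. (2001). An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. *J. Funct. Anal.* **185** 274–296.

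[27] WALKER, C. D. (2024). Semiparametric Bayesian inference for a conditional moment equality model. Available at arXiv:2410.16017.
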